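\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Imaginary}{Im}
\renewcommand{\Im}{\Imaginary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\title[Circle patterns are determined by their holonomy]{A discrete Poincar\'e theorem: circle patterns on closed surfaces are determined by their holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poincar\'e proved that a complex projective structure on a closed Riemann surface is determined by its holonomy. We prove the discrete counterpart in every genus $g\geq 2$, for both notions of discrete conformal structure. Two Delaunay circle patterns with the same holonomy coincide if they have the same intersection angles, or if they induce the same cusped hyperbolic metric. For fixed angles the holonomy map is also proper. It is therefore an embedding, as conjectured by Lam.
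\end{abstract}

\maketitle

Discrete conformal geometry replaces holomorphic maps by correspondences between configurations of circles, and asks which theorems of complex analysis survive. On a closed surface, circles make sense once the surface carries a complex projective structure, i.e.\ an atlas with M\"obius transition maps. Such a structure has a holonomy representation into $PSL(2,\C)$.

The holonomy alone does not determine the structure. A Fuchsian representation already belongs to infinitely many of them \cite{Goldman}. Poincar\'e \cite{Poincare} showed that the ambiguity disappears when the conformal structure is fixed. In fact the projective structures on a given Riemann surface are properly embedded in the character variety \cite{GKM,Dumas}. Does the same hold when a \emph{discrete} conformal structure is fixed?

Throughout, $S$ is a closed oriented surface of genus $g\ge2$ and $(V,E,F)$ is a triangulation of $S$, possibly with loops and multiple edges. A hat denotes the lift to the universal cover. A \textbf{circle pattern} on $S$ is a map $z:\hat V\to\C\cup\{\infty\}$ that is injective on the vertices of each face and equivariant under a representation $\rho:\pi_1(S)\to PSL(2,\C)$, its \textbf{holonomy}. An edge with left face $\{ijk\}$ and right face $\{jil\}$ has the cross ratio
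\[
X_{ij}=-\frac{(z_k-z_i)(z_l-z_j)}{(z_i-z_l)(z_j-z_k)}.
\]
Its argument $\Theta_{ij}=\Arg X_{ij}$ is the intersection angle of the two circumcircles. The pattern is \textbf{Delaunay} if all angles lie in $[0,\pi)$, they add up to $2\pi$ at every vertex, and the edges with positive angle cut $S$ into disks. We call these disks \textbf{cells}, and we do not distinguish between different triangulations of a cell. The circumdisks of a Delaunay pattern glue to a projective structure on $S$ with holonomy $\rho$.

There are two standard notions of discrete conformal structure. One is the angle function $\Arg X$. The other is the \textbf{cusped hyperbolic metric} on $S-V$ with shear coordinates $\log|X|$, up to isotopy. The second notion corresponds to vertex scaling and allows the triangulation to change \cite{BPS,GLSW}. Lam \cite{LamCMC} showed that pairs of patterns with the same $|X|$ are the Weierstrass data of discrete CMC-1 surfaces in hyperbolic space, and that pairs with the same $\Arg X$ are those of equidistant nets. Our main result concerns both kinds of pairs.

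\begin{theorem}\label{thm:main}
Let $z,\tilde z$ be Delaunay circle patterns on $S$ with the same vertex set and the same holonomy. Suppose that either
\begin{enumerate}[(a)]
\item they have the same triangulation and $\Arg X=\Arg\tilde X$, or
\item they induce the same cusped hyperbolic metric on $S-V$. This holds for instance if they have the same triangulation and $|X|=|\tilde X|$.
\end{enumerate}
Then the two patterns coincide, and so do their projective structures.
\end{theorem}

No assumption is made on the holonomy, which need not be discrete or faithful. Let $P(\Theta)$ be the space of Delaunay patterns with angles $\Theta$ modulo M\"obius transformations, topologized by the cross ratios. Let $\mathcal X(S)$ be the $PSL(2,\C)$-character variety of $\pi_1(S)$.

\begin{theorem}\label{thm:proper}
The holonomy map $\hol:P(\Theta)\to\mathcal X(S)$ is injective and proper. In particular it is a homeomorphism onto a closed subset.
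\end{theorem}

Lam \cite[Conjecture 2]{LamTori} conjectured that $\hol$ is an embedding of a manifold homeomorphic to $\R^{6g-6}$, and raised the corresponding question for a fixed hyperbolic metric. Schlenker \cite{Schlenker} proved that $P(\Theta)$ is a manifold of dimension $6g-6$ and that its map to the space of projective structures, hence $\hol$, is a Lagrangian immersion. By Theorem \ref{thm:proper}, $P(\Theta)$ is thus a properly embedded Lagrangian submanifold of $\mathcal X(S)$. This settles the embedding assertion of the conjecture. The assertion that $P(\Theta)$ is a cell is part of the Kojima--Mizushima--Tan conjecture \cite{KMT} on the projection to Teichm\"uller space, which we neither use nor address. For a fixed hyperbolic metric we prove injectivity only.

A circle packing and its dual packing form a Delaunay pattern with right angles. Hence Theorem \ref{thm:main} has the following consequence.

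\begin{corollary}
Fix a triangulation of $S$ whose lift to $\hat S$ is simplicial. Every representation of $\pi_1(S)$ is the holonomy of at most one marked projective structure that carries a circle packing with this nerve, and the packing is unique.
\end{corollary}

For packings with a single circle this is due to Kojima, Mizushima and Tan \cite{KMT}. For general packings, Bonsante and Wolf \cite{BW} proved the infinitesimal statement, which Schlenker \cite{Schlenker} extended to patterns with fixed angles and with fixed metric. These results concern nearby patterns, whereas distinct projective structures with the same holonomy are never close to each other. On the sphere, the uniqueness theorems for angles and for metrics are due to Rivin \cite{Rivin1,Rivin2}. Tori are treated in \cite{LamTori}, and the space of patterns with a fixed metric is studied in \cite{LamLutz}. Schlenker and Yarmola \cite{SY} proved properness of a different map, the projection from $P(\Theta)$ to Teichm\"uller space.

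The smooth theorem follows from the argument principle. If two developing maps $G,\tilde G$ on a Riemann surface have the same holonomy, then $(G-\tilde G)^2/(G'\tilde G')$ is a holomorphic section of a line bundle of negative degree. The natural maps between two circle patterns are not holomorphic, and their fixed points may have negative index. Our task is to find quantities that keep their sign. In case (a) we build them from the osculating M\"obius transformation of \cite{LamCMC}. They are weights on the corners of the triangulation, which enter a count of Cauchy type like those used for infinitesimal rigidity in \cite{Pak,BW}. In case (b) we construct a line field whose singularities have positive index. This rests on the classical fact that the projection onto a convex set in $\HH^3$ is contracting. Index arguments for the global rigidity of circle configurations go back to He and Schramm \cite{HS}.

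Section \ref{sec:background} collects facts on Delaunay patterns. Section \ref{sec:osc} describes the osculating M\"obius transformation as seen from a face and from a vertex. Section \ref{sec:angles} proves Theorem \ref{thm:main}(a), Section \ref{sec:proper} proves Theorem \ref{thm:proper}, and Section \ref{sec:metric} proves Theorem \ref{thm:main}(b).

\section{Background}\label{sec:background}

\subsection{Links and cells}
Let $z$ be a Delaunay pattern and send $z_i$ to $\infty$. Then $X_{ij}=(z_l-z_j)/(z_j-z_k)$. The neighbors of $i$, taken in clockwise order, therefore form a closed polygon that turns left by $\Theta_{ij}$ at $z_j$. It is convex, has nonempty interior and is traversed counterclockwise. We call it the \emph{link} of $i$.

The vertices of a cell of $\hat S$ are mapped injectively and in cyclic order to the boundary of its circumdisk. The maximal straight segments of the link correspond to the cells at $i$. The segment of a cell contains the images of all its vertices other than $i$.

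\begin{lemma}\label{lem:cells}
Two different closed cells of $\hat S$ are disjoint, or meet in one vertex, or meet in one edge. The lifted triangulation has no loops and no multiple edges.
\end{lemma}
\begin{proof}
Two cells that meet share a vertex $i$. Their segments in the link of $i$ have at most one common point, and only if the cells are adjacent along an edge at $i$. This proves the first claim. The second holds because the vertices of a link are distinct and finite.
\end{proof}

\begin{lemma}\label{lem:count}
If $W\subset V$ is nonempty, then more than $2|W|$ faces have a vertex in $W$.
\end{lemma}
\begin{proof}
Let $U$ be a component of the union of all open simplices with a vertex in $W$. Suppose it has $n_0$ vertices, $n_1$ edges and $n_2$ faces, and that $b$ sides of these faces have no endpoint in $W$. Then $3n_2=2n_1+b$, so
\[
n_2-2n_0=b-2\chi(U).
\]
If this is not positive, then $U$ is an open annulus with $b=0$ or an open disk with $b\le2$. When $b=0$, every end of $U$ is a puncture at a vertex, and $S$ is a sphere. In the remaining case the boundary of the disk lifts to a closed edge path of length $1$ or $2$. By Lemma \ref{lem:cells} it is one edge traversed twice, and again $S$ is a sphere.
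\end{proof}

We also need the following inequality of Rivin's type.

\begin{proposition}[{\cite[Lemma 1.11]{SY}}]\label{prop:rivin}
For a Delaunay pattern, the angles along a simple closed path in the dual graph of $\hat S$ that encloses more than one vertex add up to more than $2\pi$.
\end{proposition}

\subsection{Holonomy}
The holonomy of a projective structure on $S$ is irreducible \cite{Dumas}. We use two standard facts. An irreducible representation is determined up to conjugation by its image in $\mathcal X(S)$. A sequence of irreducible representations with bounded image in $\mathcal X(S)$ can be conjugated to a bounded sequence.

\subsection{Pleated surfaces}\label{sec:pleated}
Each face of a Delaunay pattern spans an ideal triangle in $\HH^3$. These triangles glue to the cusped hyperbolic surface $\Sigma=S-V$. They define a $\rho$-equivariant map $f:\hat S-\hat V\to\HH^3$ that preserves lengths of curves and is bent by the angle $\Theta_{ij}$ along the edge $\{ij\}$. Let $N$ be the unit normal pointing toward the circumdisk. Near each point, $f$ parametrizes the boundary of a half-space or of a convex wedge, with outer normal $N$. We orient $\HH^3$ so that a positive frame of $\Sigma$ followed by $N$ is positive.

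\section{Entries of the osculating M\"obius transformation}\label{sec:osc}

In this section and the next, $z$ and $\tilde z$ satisfy the hypotheses of Theorem \ref{thm:main}(a). A vertex is \emph{fixed} if $z_i=\tilde z_i$ and \emph{moving} otherwise. Choose vectors $s_i,\tilde s_i\in\C^2$ representing $z_i,\tilde z_i$, and write $[s,s']=\det(s,s')$.

The osculating M\"obius transformation assigns to each face $\phi$ of $\hat S$ the matrix $A_\phi\in SL(2,\C)$, defined up to sign, that carries the three vertices of $\phi$ from $z$ to $\tilde z$. The transition matrix $A_{jil}^{-1}A_{ijk}$ has eigenvectors $s_i,s_j$ with eigenvalues $\lambda^{\pm1}$, where $\lambda^2=X_{ij}/\tilde X_{ij}>0$. We take the coherent lift of \cite{LamCMC}, for which $\lambda>0$ on every edge. It exists because the product of these transition matrices around a vertex is $\pm I$ and has a positive eigenvalue. After rescaling the $\tilde s_i$ we have
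\begin{equation}\label{eq:r}
A_\phi s_i=r_{i,\phi}\,\tilde s_i,\qquad r_{i,\phi}>0.
\end{equation}

For two vertices $i,j$ of $\phi$, the diagonal entries of $A_\phi$ in the basis $s_i,s_j$ are $\alpha_{ij}$ and $\alpha_{ji}$, where
\[
\alpha_{ij}=\frac{[A_\phi s_i,s_j]}{[s_i,s_j]}.
\]
Since the holonomies agree, $A_{\gamma\phi}=\pm\rho(\gamma)A_\phi\rho(\gamma)^{-1}$ for $\gamma\in\pi_1(S)$. The six numbers $\alpha_{ij}$ of a face are thus invariant under deck transformations, up to a common sign. All notions below are insensitive to this sign and descend to $S$.

\begin{definition}
To the corner at $i$ of a positively oriented face $\{ijk\}$ we associate the paths
\[
\alpha(t)=(1-t)\alpha_{ik}+t\alpha_{ij},\qquad \delta(t)=(1-t)\alpha_{ki}+t\alpha_{ji},\qquad \zeta(t)=\alpha(t)\delta(t),
\]
where $0\le t\le1$. A parameter $t$ is a \emph{null point} if $0$ lies on the closed segment from $\alpha(t)$ to $-\delta(t)$.
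\end{definition}

\subsection{The hexagon of a face}
Put $p=\frac12\trace A_\phi$ and $h_{ij}=\alpha_{ij}-p=-h_{ji}$. The points
\[
h_{ik},\ h_{ij},\ h_{kj},\ h_{ki},\ h_{ji},\ h_{jk}
\]
are the consecutive vertices of a centrally symmetric closed hexagon $H$, which need not be simple. Along each corner,
\[
\alpha=p+h,\qquad \delta=p-h,
\]
where $h$ runs through a side of $H$. Passing to the opposite side exchanges $\alpha$ and $\delta$, and all our notions are symmetric under this exchange. So the three corners of $\phi$ correspond to any three consecutive sides, which we call a \emph{half} of $H$. The null points are the points of $H$ on the segment $I=[-p,p]$.

\begin{lemma}\label{lem:hexagon}
A side of $H$ has length zero if and only if its corner is at a fixed vertex. The two circumcircles of $\phi$ coincide if and only if $H$ and $p$ lie on one real line through $0$. If $e,e'$ are the vectors of two consecutive sides, then at their common vertex
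\begin{equation}\label{eq:det}
ee'=\zeta-1.
\end{equation}
\end{lemma}
\begin{proof}
The numbers $\alpha_{ij}$ do not depend on the scaling of the $s_i$, so assume $s_k=s_i+s_j$. Write $A_\phi=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ in the basis $s_i,s_j$. Then
\begin{equation}\label{eq:entries}
\alpha_{ik}=a-c,\quad \alpha_{ij}=a,\quad \alpha_{kj}=a+b,\quad \alpha_{ki}=d+c,\quad \alpha_{ji}=d.
\end{equation}
The sides at $h_{ij}$ have vectors $c$ and $b$, and $bc=ad-1$. The vertex $i$ is fixed exactly when $c=0$. The circles coincide exactly when the matrix is a multiple of a real one.
\end{proof}

\subsection{The two links of a vertex}
Let $i$ be a moving vertex and put
\[
q_j=\frac{[\tilde s_i,s_j]}{[s_i,s_j]},\qquad \tilde q_j=-\frac{[s_i,\tilde s_j]}{[\tilde s_i,\tilde s_j]}.
\]
As $j$ runs through the neighbors of $i$, the points $q_j$ form the link $Q$ of $i$ in the pattern $z$, normalized so that $\tilde z_i$ is at the origin. The points $\tilde q_j$ form the link $\tilde Q$ in the pattern $\tilde z$, with $z_i$ at the origin.

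\begin{lemma}\label{lem:links}
Corresponding sides of $Q$ and $\tilde Q$ have the same direction. Along the corner of $\phi$ at $i$,
\begin{equation}\label{eq:gauge}
\alpha=r\,q,\qquad \delta=-\tilde q/r,\qquad \zeta=-q\tilde q,
\end{equation}
where $r=r_{i,\phi}$ and $q,\tilde q$ run linearly through the corresponding sides.
\end{lemma}
\begin{proof}
Equation \eqref{eq:r} gives $\alpha_{ij}=rq_j$ and
\[
\alpha_{ji}=\frac{[s_i,A_\phi s_j]}{[A_\phi s_i,A_\phi s_j]}=-\frac{\tilde q_j}{r}.
\]
Since $\alpha+\delta$ is constant along the corner, $\tilde q_j-\tilde q_k=r^2(q_j-q_k)$.
\end{proof}

The corners at $i$ thus combine into one pair $(q,\tilde q)$ that travels once around two convex polygons with parallel sides. The null points are those with $0\in[q,\tilde q]$. On an edge,
\[
\zeta=\frac{(\tilde z_i-z_j)(\tilde z_j-z_i)}{(z_i-z_j)(\tilde z_j-\tilde z_i)},
\]
which is, up to sign, a discrete version of $(G-\tilde G)^2/(dG\,d\tilde G)$.

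\section{Rigidity for fixed intersection angles}\label{sec:angles}

We assign a weight to each corner. The weights add up to at most $2$ at a moving vertex, and on average to at least $1$ in a face that has a moving vertex. Lemma \ref{lem:count} then shows that no vertex is moving.

\subsection{Weights}
An edge $\{ij\}$ is \emph{swapped} if $\tilde z_i=z_j$ and $\tilde z_j=z_i$, or equivalently if $\alpha_{ij}=\alpha_{ji}=0$. A vertex lies on at most one swapped edge. We call a corner at a moving vertex
\begin{itemize}
\item \emph{flat} if $\alpha$ and $\delta$ stay on one real line through $0$;
\item \emph{singular} if it is flat and has a null point;
\item \emph{retrograde} if $\Im(\bar\alpha\alpha')<0$ and $\Im(\bar\delta\delta')<0$, so that $\arg\alpha$ and $\arg\delta$ both decrease;
\item \emph{marked} if it is retrograde and $\zeta(t)$ is real and positive for some $t\in[0,1)$.
\end{itemize}
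A nonsingular corner has at most one null point. Singular corners do not occur in general position, but we cannot perturb the patterns while keeping their holonomies equal.

We first adapt the triangulation of each cell. Let $D,\tilde D$ be its two circumdisks. By Lemma \ref{lem:links}, its corners at a moving vertex $i$ are flat exactly when $\tilde z_i\in\partial D$ and $z_i\in\partial\tilde D$.
\begin{enumerate}[(T1)]
\item If $\partial D\ne\partial\tilde D$, then for such a vertex $z_i$ and $\tilde z_i$ are the two intersection points of the circles. So there are at most two such vertices. Unless they are the ends of a swapped side of the cell, we triangulate so that no diagonal ends at them.
\item If $\partial D=\partial\tilde D$, we triangulate so that the polygon spanned by the fixed vertices is a subcomplex. If the cell has $n$ vertices and $m$ of them are moving, then $\min(m,n-2)$ of its faces have a moving vertex.
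\end{enumerate}

\begin{definition}\label{def:weight}
Corners at fixed vertices have weight $w=0$. At a moving vertex, $w=w_0+2$ for a marked corner and $w=w_0$ for every other corner, where $w_0$ is defined as follows.
\begin{enumerate}
\item For a nonsingular corner,
\[
w_0=\tau+\frac1{2\pi}\lim_{\epsilon\downarrow0}\big(\Delta\arg(\alpha+\epsilon\delta)+\Delta\arg(\delta+\epsilon\alpha)\big).
\]
Here $\Delta$ is the change along the corner. We put $\tau=1$ if there is a null point in $(0,1)$, $\tau=\frac12$ if $0$ or $1$ is a null point, and $\tau=0$ otherwise.
\item For a corner adjacent to a swapped edge, let $\vartheta\in[0,\pi)$ be $\arg\alpha'$ modulo $\pi$. We put $w_0=\vartheta/\pi$ if the corner starts at that edge and $w_0=1-\vartheta/\pi$ if it ends there.
\item The other singular corners of a given cell at a given vertex, if there are any, share the total weight $1$ equally.
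\end{enumerate}
\end{definition}

The limit in (1) is just $\Delta\arg\zeta$ unless $\zeta$ vanishes on the corner. It is unchanged when $\alpha$ and $\delta$ are multiplied by positive constants. Hence it may be computed from $(q,-\tilde q)$ instead.

\subsection{The sum at a vertex}

\begin{proposition}\label{prop:vertex}
The weights at a moving vertex $i$ add up to at most $2$.
\end{proposition}
\begin{proof}
\emph{Case 1: some corner is retrograde.} A corner with direction $e=\alpha'$ is retrograde exactly when $Q$ and $\tilde Q$ both lie in the open half-plane $\{x:\Im(\bar ex)>0\}$. So there are no null points, neither link winds around $0$, and the $w_0$ add up to $0$. The directions $e$ with this property form an arc, so the retrograde corners are consecutive. Along them $\arg q$ and $\arg\tilde q$ decrease strictly, each by less than $\pi$. Hence at most one corner is marked.

From now on no corner is retrograde, so $w=w_0$.

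\emph{Case 2: no corner is singular.} For small $\epsilon>0$, the points
\[
\big((1-s)q+s\tilde q,\ s\big)\in\C\times\R,\qquad -\epsilon\le s\le1+\epsilon,
\]
form the lateral surface of a convex polytope, because the sides of $Q$ and $\tilde Q$ are parallel. The axis $\{0\}\times\R$ meets this surface in finitely many points, one for each null point, and their number is $\sum\tau$. The other terms of $\sum w_0$ are the winding numbers of the bottom and top polygons about the axis. So $\sum w_0$ is the number of points in which the axis meets the boundary of the polytope. This number is finite, hence at most $2$.

\emph{Case 3: some edge $\{ij\}$ is swapped.} Then $q_j=\tilde q_j=0$, and both links lie in the same wedge of angle $\pi-\Theta_{ij}$ at $0$. The points $q$ and $\tilde q$ lie on a given boundary ray of the wedge at the same times. So there is no other null point, and the corners not adjacent to $\{ij\}$ have total weight $(\pi-\Theta_{ij})/\pi$. The two adjacent corners have total weight $1+(\vartheta_{\rm out}-\vartheta_{\rm in})/\pi$. The difference $\vartheta_{\rm out}-\vartheta_{\rm in}$ equals $\Theta_{ij}$ or $\Theta_{ij}-\pi$, and the claim follows.

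\emph{Case 4: some corner is singular and no edge at $i$ is swapped.} The cell containing that corner contributes $1$. Rotate the plane so that the segments of this cell in $Q$ and $\tilde Q$ lie on the real axis and the rest of both links lies above it. Along the rest, only the two ends can be null points. No corner there is singular, since a flat corner leaving the real axis must do so at $q=\tilde q=0$.

Along the rest, $q-\epsilon\tilde q$ and $\tilde q-\epsilon q$ stay in the closed upper half-plane. Take their arguments in $[0,\pi]$. Their sum is $\pi$ at a null end, and $0$ or $2\pi$ at an end that is not null. Including $\tau$, the final end therefore contributes at most $1$ and the initial end at most $0$.
\end{proof}

\subsection{The sum over a face}
The next lemma is the reason for marking corners. Its proof uses the normalization $\det A_\phi=1$, through \eqref{eq:det}.

\begin{lemma}\label{lem:marked}
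Suppose a face has a moving vertex and no singular corner. If the values $w_0$ of its corners at moving vertices add up to less than $1$, then they add up to at least $-1$ and one corner is marked.
\end{lemma}
\begin{proof}
Let $\nu$ be the winding number of $H$ about $(1+\epsilon)p$ for small $\epsilon>0$. Let $T$ be the number of null points on a half of $H$, where the two ends are identified and a side of length zero counts as one point. By central symmetry,
\[
\sum w_0=\nu+T.
\]

\emph{Step 1: we have $\nu=-1$, and $H$ does not cross $I$.} The hexagon is the image, under an affine map $\R^3\to\C$, of a simple closed curve on the surface of a cube. The preimage of a generic point is empty or a line, and a generic line meets that surface either not at all or twice with opposite signs. Hence $|\nu|\le1$.

If $p=0$, then $H$ avoids $0$, so $T=0$ and $\nu$ is odd by symmetry. If $p\neq0$, a half of $H$ crosses the line $\R p$ an odd number of times, and the number of its crossings outside $I$ is congruent to $\nu$ modulo $2$. In both cases $\nu+T<1$ forces $\nu=-1$ and $T\le1$, with no crossing of $I$. If $T=1$, then $H$ touches $I$ at a vertex whose two neighbors lie strictly on the same side of $\R p$. If $T=0$, then $\arg\zeta$ changes by $-2\pi$ along a half of $H$.

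\emph{Step 2: oblique sides.} When $p\ne0$, call a side of positive length \emph{oblique} if its line meets $I$ and differs from $\R p$. Suppose there is no oblique side. Then $T=0$, and along each side $\arg\alpha$ and $\arg\delta$ both increase, both decrease, or are both constant. Since $\arg\zeta$ changes by $-2\pi$, it leaves some multiple of $2\pi$ downward. This happens on a retrograde side at a parameter in $[0,1)$, so that corner is marked.

Now suppose there is an oblique side. Then all sides have positive length. Otherwise $H$ would be a parallelogram with $I$ in its interior, and no side would be oblique. We draw $p$ pointing to the right and measure the arguments of $h\pm p$ from its direction. Choose consecutive vertices $h_1,h_2,h_3$ in the closed upper half-plane such that $h_1h_2$ or $h_2h_3$ is oblique. If $T=1$, take $h_2$ to be the touching vertex. The side from $-h_3$ to $h_1$ meets $\R p$ in one point outside $I$. Since $\nu=-1$, this point lies to the left of $I$, and the side is retrograde.

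An oblique side in the upper half-plane is \emph{rising} or \emph{falling}, according to its direction. We claim that either
\begin{enumerate}[(i)]
\item one of $h_1h_2$, $h_2h_3$ is oblique and the other is retrograde, or
\item $h_1h_2$ is falling and $h_2h_3$ is rising.
\end{enumerate}
If $T=1$, then (ii) holds. If $T=0$, consider the intervals
\[
J_n=[\arg(h_n+p),\ \arg(h_n-p)]\subset[0,\pi].
\]
Such an interval shrinks along a rising side and grows along a falling side. Along a retrograde side both of its ends decrease. Since the side from $-h_3$ to $h_1$ is retrograde, $\arg(h_1+p)>\arg(h_3-p)$, so $J_1$ lies strictly above $J_3$. If $h_1h_2$ is rising, then $J_2\subset J_1$ and $h_2h_3$ is retrograde. If $h_1h_2$ is falling, then the upper end decreases along $h_2h_3$, so that side is retrograde or rising. In the same way, if $h_2h_3$ is falling then $h_1h_2$ is retrograde, and if $h_2h_3$ is rising then $h_1h_2$ is retrograde or falling. This proves the claim.

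\emph{Step 3: the sign of $\Im\zeta$.} Let a retrograde side with vector $e$ meet a rising side with vector $e'$ at a vertex $h$. Then $e'$ is a positive multiple of $h-x$ for some $x\in I$. So $e'=a\alpha-b\delta$ with $a,b\ge0$ not both zero. By \eqref{eq:det},
\[
1-\frac1\zeta=\frac{ee'}{\alpha\delta}=a\,\frac e\delta-b\,\frac e\alpha .
\]
The retrograde condition says that $\Im(e/\alpha)<0<\Im(e/\delta)$. Hence $\Im\zeta>0$ at $h$. If the oblique side is falling, then likewise $\Im\zeta<0$.

In case (ii), the retrograde corner follows the rising side and precedes the falling side. Along it $\zeta$ turns clockwise from the upper to the lower half-plane, so the corner is marked.

In case (i), $\Im\zeta$ has the same sign at both ends of the oblique side. Along that side $\arg\alpha$ and $\arg\delta$ do not move in the same direction, so $\arg\zeta$ changes by less than $\pi$. Its values at the two ends thus lie in the same interval $(n\pi,(n+1)\pi)$. As the total change is $-2\pi$, the two retrograde sides carry $\arg\zeta$ through a multiple of $2\pi$, and one of them is marked.
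\end{proof}

\begin{proposition}\label{prop:face}
If a face has a moving vertex and its two circumcircles are distinct, then its weights add up to at least $1$.
\end{proposition}
\begin{proof}
If no corner is singular, this follows from Lemma \ref{lem:marked}.

Suppose the edge $\{ij\}$ of the face $\{ijk\}$ is swapped. In \eqref{eq:entries} we have $a=d=0$ and $b=-1/c$. So $p=0$, and a half of $H$ has vertices $-c,0,b,c$. The number $c$ is neither real nor imaginary, as the circles are distinct. Changing the sign of $A_\phi$, assume $\vartheta=\arg c\in(0,\pi)$, so that $\arg b=\pi-\vartheta$. The values of $w_0$ at $i,j,k$ are
\[
1-\frac\vartheta\pi,\qquad \frac{\pi-\vartheta}{\pi},\qquad \frac{2\vartheta-\pi}{\pi},
\]
and their sum is $1$.

Finally, suppose that no edge is swapped and that the side from $h_0$ to $h_1$ is singular. By (T1) its weight is $1$. Let $L$ be the line that contains this side and $I$. By Lemma \ref{lem:hexagon}, the other two sides lead from $h_1$ to $-h_0$ through an open half-plane bounded by $L$. They are nonsingular. Each of the two points $\pm(1+\epsilon)p$ contributes $\pm\frac12$ to their weight if it separates $h_1$ from $-h_0$, and $0$ otherwise.

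If both $h_0$ and $h_1$ lie in $I$, neither point separates. If exactly one of them lies in $I$, exactly one point separates, and $\tau$ contributes $\frac12$. If neither lies in $I$, they are on opposite sides of $I$, and again neither point separates. In each case the other two corners have nonnegative total weight.
\end{proof}

\begin{proposition}\label{prop:cell}
Suppose a cell with $n$ vertices, $m$ of them moving, has $\partial D=\partial\tilde D$. Then its weights add up to at least $\min(m,n-2)$.
\end{proposition}
\begin{proof}
All corners at moving vertices are flat. Call a vertex \emph{deficient} if it is fixed, or has no null point in this cell, or is an end of a swapped side of the cell. Every other vertex contributes $1$, and the two ends of a swapped side together contribute $1$. If we count these two ends as one deficient vertex, the total weight is $n$ minus the number of deficient vertices. At a deficient moving vertex, the segments of the cell in $Q$ and $\tilde Q$ lie on one ray from $0$. They reach $0$ only at the other end of a swapped side.

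Suppose that $D=\tilde D$ and that some vertex $k$ is fixed. The matrices in \eqref{eq:entries} are then real, so at every moving vertex both segments are real. They contain $q_k$ and $\tilde q_k$, whose product is $-1$. Hence no moving vertex is deficient, and the total weight is $m$.

In all other cases we show that there are at most two deficient vertices. Otherwise choose three of them, no two forming a swapped side. Let $A\in SL(2,\C)$ carry these three vertices from $z$ to $\tilde z$, and form its hexagon. The hexagon is symmetric and lies on a line, so it passes through $0$. Thus the corner at one of the three vertices, say $i$, has a null point.

If $i$ is fixed, then $A$ exchanges the two sides of the circle, and its eigenvalue $\mu$ on $s_i$ is imaginary. But $(\alpha,\delta)=(\mu,1/\mu)$ is then not null. If $i$ is moving, then $A$ differs from $A_\phi$, for a face $\phi$ of the cell at $i$, by a transformation that preserves $D$ and $z_i$. So $As_i=r\tilde s_i$ with $r$ real, and \eqref{eq:gauge} holds with $q$ and $\tilde q$ on one open ray. Again there is no null point, a contradiction.
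\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $W\subset V$ be the set of moving vertices. By Proposition \ref{prop:vertex}, the sum of all weights on $S$ is at most $2|W|$. By Propositions \ref{prop:face} and \ref{prop:cell} and by (T2), it is at least the number of faces with a vertex in $W$. Lemma \ref{lem:count} shows that $W$ is empty.
\end{proof}

\section{Properness of the holonomy map}\label{sec:proper}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Two patterns with the same image in $\mathcal X(S)$ have the same holonomy after a M\"obius transformation. So injectivity follows from Theorem \ref{thm:main}(a).

Let $z^n$ be a sequence in $P(\Theta)$ with bounded image, normalized so that the holonomies $\rho_n$ are bounded. Measure the edges of $z^n$ by the chordal distance of their endpoints. For any two lifts of one edge, the ratio of the lengths is bounded independently of $n$. Fix one lift of each edge, and let $\epsilon_n$ be the least of their lengths. If $\epsilon_n$ does not tend to $0$, then $\log|X^n|$ is bounded along a subsequence, and a further subsequence converges in $P(\Theta)$. We assume $\epsilon_n\to0$ and derive a contradiction.

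After passing to a subsequence, every edge is \emph{short}, meaning that its length divided by $\epsilon_n$ is bounded, or \emph{long}, meaning that this ratio tends to infinity. A face with two short edges has three, and we call it short. We may assume that each short face, rescaled by $1/\epsilon_n$, converges to a Euclidean triangle with distinct, possibly collinear, vertices. Its angles add up to $\pi$. They do not depend on the lift, because the maps $\rho_n(\gamma)$ are conformal and form a bounded family.

Let $i$ be an endpoint of a short edge. Rotate the sphere so that $z^n_i=0$. The links with vertices $\epsilon_n/z^n_j$ are bounded, and we may assume that they converge to a convex polygon $Q$ with vertices $q_j$. We have $q_j=0$ exactly when $\{ij\}$ is long. If $\{ij\}$ is short, both sides at $q_j$ have positive length, and $Q$ turns there by $\Theta_{ij}<\pi$. So $Q$ is not a segment, since it would have to turn by $\pi$ at an endpoint other than $0$.

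The angle of a short face at $i$ is the angle under which its side of $Q$ is seen from $0$. If $i$ has no long edge, these angles add up to at most $2\pi$, by convexity. If $i$ has long edges, then they are consecutive and $0$ lies on $Q$. The angles then add up to the interior angle of $Q$ at $0$, which is
\[
\pi-\sum_{\{ij\}\ \rm long}\Theta_{ij}>0 .
\]

It follows that the short faces form a nonempty compact subsurface of $S$. Let $Y$ be a component, with $n_{\rm int}$ interior vertices, $n_{\rm bd}$ boundary vertices and $n_2$ faces. Let $\Theta(\partial Y)$ be the sum of the angles along the closed dual paths that run just outside $\partial Y$. These paths cross the long edges at the boundary vertices, and they do not backtrack. Adding the angles of the faces of $Y$ gives
\[
\Theta(\partial Y)\le \pi(2n_{\rm int}+n_{\rm bd}-n_2)=2\pi\chi(Y).
\]
In particular $Y\neq S$. Since the cells are disks, each of the dual paths crosses an edge with positive angle. So $\chi(Y)>0$. Thus $Y$ is a disk and $\Theta(\partial Y)\le2\pi$.

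Lift $Y$ to $\hat S$. Its vertices are at mutual distance $O(\epsilon_n)$, so no long edge joins two of them. The dual path around the lift is therefore simple. It encloses at least three vertices, which contradicts Proposition \ref{prop:rivin}.
\end{proof}

\section{Rigidity for a fixed hyperbolic metric}\label{sec:metric}

Assume the hypotheses of Theorem \ref{thm:main}(b). We realize both triangulations by geodesics on the same surface $\Sigma$. Section \ref{sec:pleated} gives two $\rho$-equivariant pleated maps $f,\tilde f$ with normals $N,\tilde N$, and we must show that $f=\tilde f$.

The two triangulations cut $\Sigma$ into finitely many convex pieces. On a lift of a piece, $\tilde f=A\circ f$ for a M\"obius transformation $A$, which is the osculating one when the triangulations agree. Hence the set $Z\subset\Sigma$ over which $f=\tilde f$ is a finite union of points, geodesic arcs and pieces.

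At a cusp with $z_i=\tilde z_i=\infty$, the heights of $f$ and $\tilde f$ in the upper half-space have a constant ratio near the cusp. We add to $Z$ the cusps for which $z_i=\tilde z_i$ and this ratio is $1$. Then $Z$ is closed in $S$. Suppose $Z\neq S$, and let $U$ be a component of $S-Z$.

\subsection{A line field}
To make the normals continuous, thicken every bent edge to a strip. Across the strip, the maps $f$ and $\tilde f$ are constant, while the tangent plane of the bent surface turns about the edge from one face to the other. If both surfaces are bent along the edge, both planes turn. Where two edges cross, the strips overlap in a quadrilateral. Tangent vectors at a point of a strip are those of $\Sigma$ at the underlying point. The topology is unchanged, and we keep the notation.

For $x\in\Sigma-Z$, let $u$ and $\tilde u$ be the initial and final unit tangents of the geodesic from $f(x)$ to $\tilde f(x)$. Their tangential parts define vectors $u^\top,\tilde u^\top\in T_x\Sigma$. Let $\theta,\tilde\theta$ be the arguments of these vectors in a local orthonormal frame. Parallel transport identifies the planes $u^\perp$ and $\tilde u^\perp$, which we orient by $u$. Let $\psi,\tilde\psi$ be the arguments of the projections of $N,\tilde N$ to this plane, again in a local frame.

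The angles $\theta$ and $\psi$ are Euler angles, defined when $u\neq\pm N$. As usual, $\theta-\psi$ extends continuously to $u=N$, and $\theta+\psi$ extends continuously to $u=-N$. The same holds for $\tilde\theta$ and $\tilde\psi$.

\begin{definition}
Let $\mathcal L_x\subset T_x\Sigma$ be the line with argument
\[
\tfrac12\big((\theta+\psi)+(\tilde\theta-\tilde\psi)\big)\mod\pi .
\]
\end{definition}

This line does not depend on the two frames. It is defined and continuous unless $u=N$ or $\tilde u=-\tilde N$. Since $f$ and $\tilde f$ have the same holonomy, it is well defined on the quotient.

\begin{lemma}\label{lem:index}
The singularities of $\mathcal L$ in $U$ lie over isolated points of $S$, and each has nonnegative index.
\end{lemma}
\begin{proof}
Suppose that $u=N$ somewhere over $x_0\in\Sigma-Z$, and put $y_0=\tilde f(x_0)$. Near $x_0$, the map $f$ parametrizes the boundary of a half-space or wedge $K$. Let $\Pi$ be the nearest point projection onto $K$, so that $\Pi(y_0)=f(x_0)$. At distance at least $d$ from $K$, the map $\Pi$ multiplies lengths by at most $1/\cosh d$. Since $\tilde f$ preserves lengths, the map
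\[
\kappa=f^{-1}\circ\Pi\circ\tilde f
\]
is a strict contraction near its fixed point $x_0$.

For $x$ near $x_0$ and $0\le s\le1$, let $x_s$ be the point at the fraction $s$ of the geodesic from $x_0$ to $x$. Let $v_s$ be the tangential part of the direction from $f(x)$ to $\tilde f(x_s)$. Thus $v_1=u^\top$. This direction is not $-N$, since the bending angle is less than $\pi$. So $v_s=0$ implies $\kappa(x_s)=x$, and hence $x=x_0$. Therefore the singularity is isolated, and $u^\top$ has the same index at $x_0$ as $v_0$.

Push $\partial K$ along its normals to the parallel surface through $y_0$, which is of class $C^1$. This changes the tangential part of the direction toward $y_0$ only by a positive factor. On the parallel surface that field has a sink at $y_0$. So $u^\top$ has index $1$. As $\theta-\psi$ is continuous near $x_0$, the term $\frac12(\theta+\psi)$ contributes $1$ to the index of $\mathcal L$. Exchanging $f$ and $\tilde f$, we see that $\frac12(\tilde\theta-\tilde\psi)$ contributes $1$ wherever $\tilde u=-\tilde N$.

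It remains to consider a cusp $i\in U$. Use the frame $(r,t)$, where $r$ points away from the cusp and $t$ runs counterclockwise around it. By convexity of the link, $N$ turns about $r$ by $-2\pi$ along a small horocycle, and so does $\tilde N$.

If $z_i\neq\tilde z_i$, the geodesic from $f(x)$ to $\tilde f(x)$ approaches the geodesic from $z_i$ to $\tilde z_i$ as $x$ tends to the cusp. So $u\to r$ and $\tilde u\to-r$. Along the horocycle, $\psi$ changes by $-2\pi$ and $\tilde\psi$ by $2\pi$. Thus $\mathcal L$ turns by $-2\pi$ relative to $r$, and the index is $0$. If $z_i=\tilde z_i$, the ratio of the heights is not $1$, so $u$ and $\tilde u$ both tend to $r$ or both tend to $-r$. The changes of $\psi$ and $\tilde\psi$ cancel, and the index is $1$.
\end{proof}

\subsection{Behavior along the coincidence set}
Choose finitely many \emph{nodes} on the frontier of $U$, including its cusps and isolated points. We choose them so that the rest of the frontier consists of geodesic arcs that are crossed by no edge. Remove from $U$ small disks or horodisks about the nodes, and much thinner neighborhoods of the arcs. This leaves a compact surface $U_0$. Its boundary consists of curves parallel to the frontier, and of \emph{circular arcs} or full circles about the nodes. A circular arc with two endpoints is \emph{bent} if it crosses an edge along which $f$ or $\tilde f$ is bent.

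\begin{proposition}\label{prop:boundary}
The number of bent arcs in $\partial U_0$ is at most $2\chi(U_0)$.
\end{proposition}
\begin{proof}
For $x\in\partial U_0$, let $M=M_x$ be the reflection of $\HH^3$ that exchanges $f(x)$ and $\tilde f(x)$. Its differential sends $u$ to $-\tilde u$ and agrees with parallel transport on $u^\perp$.

Beside an arc of the frontier, $f$ and $\tilde f$ parametrize two half-planes with a common boundary line. So $\tilde f=M\circ f$ with $M$ constant, and $dM(N)=-\tilde N$. It follows that $\tilde\theta=\theta+\pi$ and $\tilde\psi=\psi+\pi$, so $\mathcal L$ is spanned by $u^\top$. The vector $-u^\top$ is perpendicular to the frontier and points into $U_0$.

On a circle about a node, use the radial frame $(r,t)$ as above. The points $f(x)$, $\tilde f(x)$ and the image of the node form an isosceles triangle, with an ideal apex if the node is a cusp. Therefore $dM$ exchanges the radial vectors of the two surfaces, and $\langle u,r\rangle<0$. Again $\mathcal L$ is nonsingular and $-u^\top$ points into $U_0$.

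Let $t^*,N^*\in r^\perp$ be the images under $dM$ of the circular tangent and the normal of $\tilde f$. The frame $(t,N)$ of $r^\perp$ is positive, and $(t^*,N^*)$ is negative. Let $\Phi$ be the angle from $t$ to $t^*$. It is a multiple of $2\pi$ at the endpoints of a circular arc.

We claim that along a circular arc or circle, $\mathcal L$ turns by $\Delta\Phi/2$ relative to $u^\top$. Deform $u$ to $-r$ inside the open hemisphere about $-r$. During the deformation, put $\tilde u=-dM(u)$ and identify $u^\perp$ with $\tilde u^\perp$ by $dM$. The relative angle
\[
\tfrac12(\tilde\theta-\theta+\psi-\tilde\psi)
\]
stays defined, and it stays $0$ modulo $\pi$ at the endpoints. When $u=-r$, we have $\theta=\pi$, $\tilde\theta=0$ and $\psi-\tilde\psi=\Phi-\pi$. The relative angle is then $\Phi/2$ modulo $\pi$, which proves the claim.

Now follow $\Phi$ counterclockwise about the node. Across a strip, $M$ is constant, while $t$ turns toward $-N$, or $t^*$ turns toward $-N^*$, or both. So $\Phi$ increases strictly. Between strips both maps are totally geodesic. If $\Phi\in2\pi\mathbb Z$ at one point $x$ there, then $\tilde f$ and $M_x\circ f$ agree to first order at $x$, hence on the whole sector. In that case $\Phi$ is constant between the two strips. Thus $\Phi$ can never reach a multiple of $2\pi$ from above, nor leave one downward. It follows that $\Delta\Phi\ge0$ on every circular arc or circle, and that $\Delta\Phi\ge2\pi$ on every bent arc.

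The boundary orientation of $U_0$ runs clockwise about the nodes, and $-u^\top$ points inward along all of $\partial U_0$. By the Poincar\'e--Hopf theorem and Lemma \ref{lem:index},
\[
0\le\sum\operatorname{index}\mathcal L=\chi(U_0)-\frac1{4\pi}\sum\Delta\Phi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Proposition \ref{prop:boundary}, $U_0$ is an annulus with no bent arc or a disk with at most two.

On the sector of a circular arc that is not bent, $\tilde f=M\circ f$ for a single reflection $M$. The two radii bounding the sector are mapped into the intersection of the plane of $f$ with the mirror of $M$. So the node is not a cusp, and the frontier passes straight through it, both in $\Sigma$ and in its image under $f$. Between consecutive bent arcs, the frontier is therefore a geodesic of $\Sigma$ that $f$ maps to a geodesic of $\HH^3$. Such a geodesic crosses no edge along which $f$ is bent, so its lift lies in a closed cell of $z$. In particular it is not a closed geodesic.

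Hence a boundary component of $U_0$ without bent arcs is a full circle about a node. If all boundary components are of this kind, then $S$ is a sphere. So $U_0$ is a disk with one or two bent arcs. Its frontier lifts to a closed polygon in $\hat S$ with one or two sides, each a geodesic segment in a closed cell. A single such segment is not closed. Two such segments with the same endpoints coincide, by Lemma \ref{lem:cells} and the convexity of the cells. Then $S$ is a disk with its two sides glued together, which is again a sphere.

This contradiction shows that $Z=S$. Hence $f=\tilde f$, and the two patterns have the same vertices and the same cells.
\end{proof}

\end{document}
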